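\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Stochastic nonlinear wave equations with rough noise:\\ sharp thresholds for every power}
\author{Claude}
\date{Autonomous unpublished manuscript}
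\maketitle

\begin{abstract}
We consider the wave equation on $\T^2$ with nonlinearity $u^k$, $k\ge3$, driven by $\alpha$ derivatives of space-time white noise. After Wick ordering and one mass counterterm, we prove local well-posedness for $\alpha<\min\{\frac{k}{4(k-1)},\frac3{2k},\frac1{k-2}\}$. With finitely many nonlocal counterterms we reach the variance blow-up, which for $k\ge4$ occurs at $\alpha=\frac3{2k}$. At and beyond each threshold a Picard iterate diverges. In particular, the quintic equation is solved with local counterterms in its whole range $\alpha<\frac3{10}$, and the exponent $\frac38$ of Li and Ren for the cubic equation is optimal for such counterterms. The proof combines a power counting criterion on light cones with a pathwise summation of the entire Picard series.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stochastic nonlinear wave equation (SNLW) on $\T^2=(\R/2\pi\Z)^2$,
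\begin{equation}\label{snlw}
(\partial_t^2+1-\Delta)u=\lambda u^k+\jb{\nabla}^\alpha\xi,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $k\ge3$ is an integer, $\lambda\in\R$, $\alpha>0$, and $\xi$ is space-time white noise. The linear solution has spatial regularity just below $-\alpha$, so the power has to be renormalized. We ask for which $\alpha$ this can be done, and with which counterterms.

For $\alpha=0$, Gubinelli, Koch and Oh \cite{GKO18} solved \eqref{snlw} for every $k$, using the decomposition of \cite{Bou96,DD03}. Oh and Okamoto \cite{OO21} treated the quadratic equation for $\alpha<\frac12$ and showed that a variance blows up from there on. See \cite{De20} for fractional noise, and \cite{LLLOT26} for a rescaled limit beyond that threshold. The work closest to ours is that of Li and Ren \cite{LR25}, who reached $\alpha<\frac38$ for $k=3$ with Bourgain spaces and random tensors. They observed that a doubly resonant term calls for more than Wick ordering at $\alpha=\frac38$. For $k\ge4$ we know of no result that approaches a threshold.

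High powers bring a new difficulty. The variance blow-up at $\frac3{2k}$ comes close to the exponent $\frac3{2(k-1)}$ suggested by probabilistic scaling \cite{DNY24}. There a Duhamel iteration gains only $O(1/k)$ derivatives, whereas the deterministic theory needs almost a whole derivative. One therefore cannot expect an ansatz of fixed length to cover all $k$.

We determine the threshold of three renormalization schemes, for every $k$. The values are in Table~\ref{tab}. Sharpness is always meant in the sense that a Picard iterate diverges.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|c|}\hline
Renormalization & $k=3$ & $k=4$ & $k=5$ & $k=6$ & $k\ge7$\\\hline
Wick ordering, $\alpha_W$ & $3/8$ & $1/3$ & $1/4$ & $1/5$ & $1/(k-1)$\\\hline
Wick ordering and a mass, $\alpha_M$ & $3/8$ & $1/3$ & $3/10$ & $1/4$ & $1/(k-2)$\\\hline
Subtraction of dense subgraphs, $\alpha_S$ & $5/12$ & $3/8$ & $3/10$ & $1/4$ & $3/(2k)$\\\hline
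\end{tabular}
\caption{The thresholds. The last row is the onset of variance blow-up.}\label{tab}
\end{table}

\subsection{Overview of the analysis}

We work in physical space, where the propagator $G$ is a locally integrable function. We split it into pieces $G_M$ supported at distance about $1/M$ from the light cone. The terms of the Picard series are then indexed by trees whose edges carry scales $M$.

The first step shows that each renormalized tree gains a factor $M^{-\eps}$ per edge. The exponent $\eps$ is the same for all trees, but we make no attempt to control the constants. The bound rests on a criterion for Feynman integrals that are singular both at coinciding points and along light cones (Lemma~\ref{lem:kruskal}). Causality limits the ways in which vertices can cluster, and only subtrees with two or three vertices can diverge.

The second step sums the series. Cutting an edge, and treating the part below it as an arbitrary smooth function, costs a fixed power of its scale. We cut every $A$-th generation and choose the offset that makes the cuts cheapest. For large $A$ the gain from the first step pays for them. Thus finitely many shapes control all trees pathwise, and the factorial growth of Gaussian moments never enters.

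Several ingredients have precedents. Power counting by clusters goes back to Weinberg and Hepp \cite{Wei60,Hep66}; see \cite{HQ18} for SPDEs. Integration of light-cone singularities in physical space was developed for random wave equations by Zine \cite{Zin25}, and an $L^\infty$ theory by Forlano and Zine \cite{FZ26}. Our mass counterterm is the analogue of the second one in $\Phi^4_3$ \cite{Hai14}. Expansions of arbitrary order were used for Schr\"odinger equations in \cite{DNY22,DH23}, and convergent series for parabolic equations in \cite{Du21}. The choice of offset is Baker's shifting technique from graph algorithms \cite{Bak94}.

\subsection{The renormalized SNLW}

Let $Q=[0,1]\times\T^2$ and write $z=(t,x)$. For $t\le1$ the propagator and the Duhamel operator are
\[
G(t,x)=\frac{\cos\sqrt{t^2-|x|^2}}{2\pi\sqrt{t^2-|x|^2}}\,\mathbf 1_{|x|<t},\qquad \cJ f(z)=\int_QG(z-z')f(z')\,dz'.
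\]
Fix a real radial Schwartz function $\chi$ with $\chi(0)=1$, and let $\xi_N$ be $\xi$ smoothed by the spatial multiplier $\chi(\cdot/N)$. Let $\Psi_N=\cJ\jb\nabla^\alpha\xi_N$. Its covariance is $C_N(z,z')$ and its variance is $\sigma_N(t)$. We write $H_n(\cdot)=H_n(\cdot\,;\sigma_N(t))$ for the Hermite polynomials, and
\[
F_q=\tfrac1{q!}H_k^{(q)}=\tbinom kqH_{k-q}.
\]
The regularized equation, always understood in mild form, is
\begin{equation}\label{ren}
(\partial_t^2+1-\Delta)u_N=\lambda H_k(u_N)-\cR_N(u_N)+\jb\nabla^\alpha\xi_N,\qquad (u_N,\partial_tu_N)|_{t=0}=(u_0,u_1).
\end{equation}
We consider three choices of the counterterm $\cR_N$.

\medskip\noindent\textbf{(W)} $\cR_N=0$.

\medskip\noindent\textbf{(M)} For $k\ge5$, $\cR_N(u)=\lambda^2c_N(t)u$, where $c_N(t)=k\,k!\int_QG(z-z')C_N(z,z')^{k-1}dz'$.

\medskip\noindent\textbf{(S)} Given points $z_1,\dots,z_n$, put $C_{ij}=C_N(z_i,z_j)$ and $y_i=u(z_i)$. Then
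\begin{equation}\label{gen}
\prod_ie^{a_iy_i-\frac12a_i^2C_{ii}}=\sum_{m\ge0}\frac1{m!}\Big(\sum_{i<j}a_ia_jC_{ij}\Big)^m e^{a\cdot y-\frac12\sum_{i,j}a_ia_jC_{ij}}.
\end{equation}
Comparing coefficients splits a product of Hermite polynomials at these points into parts with exactly $m$ contractions. For $n=2,3$, its \emph{dense part} $[\,\cdot\,]$ is the sum of the parts with $m\ge m_n$, where
\[
m_2=\lceil 2k/3\rceil,\qquad m_3=\lceil 4k/3\rceil\ \text{ if }k\ne4,\qquad m_3=5\ \text{ if }k=4.
\]
Let $\pi$ range over the three rooted trees with two or three vertices. A vertex $\nu$ has parent $\bar\nu$ and $q_\nu$ children. With the root placed at $z$, set
\[
\cR_N(u)(z)=\sum_\pi\lambda^{|\pi|}\int\Big[\prod_{\nu\in\pi}F_{q_\nu}(u(z_\nu))\Big]\prod_{\nu\ne\text{root}}G(z_{\bar\nu}-z_\nu)\,dz_\nu .
\]
This is a causal polynomial functional of $u$ with deterministic kernels, of degree less than $k$.

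\section{Main results}

The thresholds in Table~\ref{tab} are
\[
\alpha_W=\min\Big\{\frac k{4(k-1)},\frac1{k-1}\Big\},\quad
\alpha_M=\min\Big\{\frac k{4(k-1)},\frac3{2k},\frac1{k-2}\Big\},\quad
\alpha_S=\min\Big\{\frac{k+2}{4k},\frac3{2k}\Big\}.
\]
Let $\mathcal H^2=H^2(\T^2)\times H^1(\T^2)$, and let $w$ be the free wave with data $(u_0,u_1)$.

\subsection{Main theorems}

\begin{definition}\label{def:lwp}
We call \eqref{ren} \emph{locally well-posed} if there are constants $c,\theta>0$, a random variable $K\ge0$ with moments of all orders, and events $\Omega_N$ with $\mathbb P(\Omega_N)\to1$, such that the following holds. Let $R\ge1$, $T=c(K+R)^{-\theta}$, and $|\lambda|,\|(u_0,u_1)\|_{\mathcal H^2}\le R$.
\begin{enumerate}
\item[(a)] On $\Omega_N$, \eqref{ren} has a unique solution $u_N=\Psi_N+w+v_N$ in $C([0,T]\times\T^2)$.
\item[(b)] $\mathbf 1_{\Omega_N}v_N$ converges in probability to a limit $v$ in $C([0,T]\times\T^2)$, uniformly in $(\lambda,u_0,u_1)$.
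\item[(c)] The limit does not depend on $\chi$ and is analytic in $(\lambda,u_0,u_1)$.
\end{enumerate}
\end{definition}

The solution of the renormalized equation is then $u=\Psi+w+v$, where $\Psi=\lim\Psi_N$.

\begin{theorem}[Local counterterms]\label{thmA}
Let $k\ge3$. Equation \eqref{ren} is locally well-posed in scheme (W) for $0<\alpha<\alpha_W$. If $k\ge5$, it is locally well-posed in scheme (M) for $0<\alpha<\alpha_M$.
\end{theorem}

\begin{theorem}[Up to variance blow-up]\label{thmB}
Let $k\ge3$. Equation \eqref{ren} is locally well-posed in scheme (S) for $0<\alpha<\alpha_S$.
\end{theorem}

\subsection{Optimality of the thresholds}

Write $u_N=\Psi_N+w+\lambda u_N^{(1)}+\lambda^2u_N^{(2)}+\cdots$ for the Picard series. In the ranges of Theorems~\ref{thmA} and~\ref{thmB}, every $u_N^{(n)}$ converges in $L^p(\Omega;C(Q))$, by Proposition~\ref{prop:stoch} below. We call a sequence of random distributions \emph{bounded} on $(0,T)\times\T^2$ if its pairing with each test function there is a tight sequence.

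\begin{theorem}[Divergence]\label{thmC}
Let $k\ge3$, $0<T\le1$, and let $\chi$ be the Fourier transform of a nonnegative function.
\begin{enumerate}
\item[(i)] If $\alpha\ge\alpha_S$, then $\cJ H_k(\Psi_N)$ is unbounded on $(0,T)\times\T^2$. It remains so after subtracting any terms in Wiener chaoses of order less than $k$.
\item[(ii)] Let $\alpha_M\le\alpha<\alpha_S$ and $\cR_N(u)=\lambda^2c_N(t)u$, with arbitrary continuous deterministic functions $c_N$. Then $u_N^{(2)}$ is unbounded on $(0,T)\times\T^2$ for some constant initial data. For $k=3,4$ this also holds for $\cR_N(u)=\lambda^2P_N(t,u)$, where the $P_N$ are arbitrary polynomials in $u$ of bounded degree with continuous deterministic coefficients.
\item[(iii)] If $\alpha_W\le\alpha<\alpha_S$ and $\cR_N=0$, the conclusion of (ii) holds.
\end{enumerate}
\end{theorem}

So for $3\le k\le6$, Theorem~\ref{thmA} gives the entire range accessible to these local counterterms. For $k=3,4$ the obstruction lies on the light cone, and for $k=5,6$ it is variance blow-up.

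\begin{remark}
Our data are smoother than those of \cite{LR25}, and our cutoffs are smooth. The solution is characterized as a limit; we do not identify a uniqueness class for the limiting equation. Theorem~\ref{thmC} excludes a theory analytic in $\lambda$, as in \cite{OO21}, and makes no claim about $u_N$ at a fixed $\lambda$. For $k\ge7$ we leave open how much of $[\alpha_M,\alpha_S)$ can be reached with local counterterms of higher degree.
\end{remark}

\section{The renormalized model}\label{sec:model}

In Sections \ref{sec:model}, \ref{sec:lwp}, \ref{sec:stoch} and \ref{sec:count} we fix one of the three schemes. We write $\alpha_*$ for its threshold and assume $0<\alpha<\alpha_*$.

\subsection{Trees}

Choose $\psi\in C_c^\infty((\frac12,2))$ with $\sum_M\psi(Mr)=1$ for $0<r\le1$. Here and below $M$ runs over $1,2,4,\dots$. Put
\[
G_M(t,x)=G(t,x)\,\psi\big(M(t-|x|^2/t)\big).
\]
Then $G=\sum_MG_M$, each $G_M$ is smooth, and
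\begin{equation}\label{short}
G_M(t,\cdot)=0\quad\text{for }t\le 1/(2M).
\end{equation}

A \emph{tree} $\tau$ is a finite plane rooted tree with two kinds of nodes, \emph{vertices} and \emph{slots}. The root is a vertex, and slots have no children. Each vertex $\nu$ has $q_\nu\le k$ children, of either kind, and a dyadic label $M_\nu$. The number of vertices is $|\tau|$. The \emph{shape} of $\tau$ is $\tau$ without its labels. There are at most $C^n$ shapes with $n$ vertices.

Given a function $f_\iota$ for each slot $\iota$, define
\[
U_N^\emptyset(\tau)[f](z)=\int_{Q^{|\tau|}}\prod_\nu G_{M_\nu}(z_{\bar\nu}-z_\nu)\,F_{q_\nu}(\Psi_N(z_\nu))\prod_\iota f_\iota(z_{\bar\iota})\prod_\nu dz_\nu ,
\]
where $z_{\bar\nu}=z$ if $\nu$ is the root.

Counterterms act on \emph{patterns}. In (W) there are none. In (S) a pattern is a connected set of two or three vertices. In (M) it is a vertex $\mu$ together with a child vertex $\nu$, where $q_\mu=1$ and $q_\nu\le1$. For a family $\cF$ of disjoint patterns, $U_N^\cF(\tau)$ is obtained by modifying, for each $\pi\in\cF$, the factor $\prod_{\nu\in\pi}F_{q_\nu}(\Psi_N(z_\nu))$.
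\begin{itemize}
\item In (S), it is replaced by its dense part.
\item In (M), it is replaced by $k\,k!\,C_N(z_\mu,z_\nu)^{k-1}$. If $q_\nu=0$ we also multiply by $\Psi_N(z_\mu)$. If $q_\nu=1$ we reattach the child of $\nu$ to $\mu$.
\end{itemize}
The rule in (M) amounts to taking the part with $k-1$ contractions and moving the one remaining factor from $z_\nu$ to $z_\mu$. The renormalized symbol is
\[
U_N(\tau)=\sum_\cF(-1)^{|\cF|}U_N^\cF(\tau).
\]
We write $U_N(\tau)[w]$ when every slot contains $w$.

\begin{lemma}\label{lem:solves}
If $v_N=\sum_\tau\lambda^{|\tau|}U_N(\tau)[w]$ converges absolutely in $C([0,T]\times\T^2)$, then $\Psi_N+w+v_N$ is the unique continuous solution of \eqref{ren} on $[0,T]$.
\end{lemma}

\begin{proof}
For fixed $N$, both $\Psi_N$ and $C_N$ are bounded, and $\sum_M\|G_M\|_{L^1}<\infty$. This justifies the rearrangements below. Split the sum over $\cF$ according to the member of $\cF$, if any, that contains the root. The families on the subtrees hanging below are then summed independently. Put $f=w+v_N$.

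The terms in which no member contains the root sum to
\[
\lambda\cJ\sum_qF_q(\Psi_N)f^q=\lambda\cJ H_k(\Psi_N+f).
\]
The other terms sum to $-\cJ\cR_N(\Psi_N+f)$. In (M) this is immediate. In (S), consider a vertex of the pattern with $q$ children inside the pattern and $j$ outside. They can be interlaced in $\binom{q+j}q$ ways, and $\binom{q+j}qF_{q+j}=F_q^{(j)}/j!$. By \eqref{gen}, Taylor expansion in $y$ commutes with taking the dense part, which gives the claim.

Uniqueness follows from Gronwall's lemma, since $\cR_N$ is causal and locally Lipschitz in $L^\infty$.
\end{proof}

\subsection{The enhanced data}

Let $X=H^2(Q)$, the Sobolev space in space and time. Then $\|w\|_X\lesssim\|(u_0,u_1)\|_{\mathcal H^2}$. Set
\[
\|g\|_M=\max_{|j|\le2}M^{-|j|}\|\partial^jg\|_{L^\infty(Q)},\qquad\text{so that}\qquad\|g\|_X\lesssim M^2\|g\|_M .
\]
We regard $U_N^\cF(\tau)$ as a multilinear map from $X$, one copy per slot, to the norm $\|\cdot\|_M$, where $M$ is the label of the root. Its norm is denoted by $\|\cdot\|_\op$.

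\begin{proposition}\label{prop:stoch}
There is $\eps\in(0,1)$ such that, for every tree $\tau$, every family $\cF$ and every $p<\infty$,
\[
\big\|\|U_N(\tau)\|_\op\big\|_{L^p(\Omega)}\le C\prod_\nu M_\nu^{-2\eps},\qquad
\big\|\|U_N^\cF(\tau)\|_\op\big\|_{L^p(\Omega)}\le C\prod_\nu M_\nu^{2}.
\]
The constant $C$ may depend on $p$ and on the shape of $\tau$, but not on $N$ or the labels. Each $U_N^\cF(\tau)$ converges in $L^p(\Omega;\|\cdot\|_\op)$ to a limit independent of $\chi$.
\end{proposition}

This is proved in Section~\ref{sec:stoch}. Fix an integer $A\ge60/\eps$ and put
\[
K_N=\sum_{\tau\text{ with at most }A\text{ generations of vertices}}\Big(\|U_N(\tau)\|_\op\prod_\nu M_\nu^{\eps}+\sum_\cF\|U_N^\cF(\tau)\|_\op\prod_\nu M_\nu^{-3}\Big).
\]
Only finitely many shapes occur. By Proposition~\ref{prop:stoch} and dominated convergence, $K_N$ tends in every $L^p(\Omega)$ to the quantity $K$ formed in the same way from the limiting symbols.

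\section{Preliminaries}

\subsection{Conventions and notations}

For $z=(t,x)\in[-2,2]\times\T^2$, let $|x|$ be the distance from $x$ to $0$, and set
\[
d(z)=\max\{|t|,|x|\},\qquad s(z)=\big||t|-|x|\big|\le d(z),\qquad \kappa_{a,b}=d^{-a}(d/s)^{b/3}.
\]
Thus $a$ measures the singularity at the origin and $b$ the singularity on the cone. The parameters add under multiplication. Two families of such kernels will be used:
\[
\mathsf g_\gamma=\mathbf 1_{|x|<t}\,\kappa_{1+\gamma,\frac32+3\gamma}=\mathbf 1_{|x|<t}\,d^{-1/2}s^{-1/2-\gamma},\qquad
\mathsf k_\gamma=\kappa_{\gamma,\,3(\gamma-\frac12)_+}.
\]

\subsection{Kernel estimates}

\begin{lemma}\label{lem:G}
For $0\le\gamma,\eta\le1$, every multi-index $j$, and times at most $1$,
\begin{gather*}
M^{-|j|}|\partial^jG_M|\lesssim\min\{M,\ M^{-\gamma}\mathsf g_\gamma\},\\
|G_M(z)-G_M(z')|\lesssim M^{-\gamma}d(z-z')^\eta\big(\mathsf g_{\gamma+\eta}(z)+\mathsf g_{\gamma+\eta}(z')\big).
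\end{gather*}
\end{lemma}

\begin{proof}
On the support of $G_M$ we have $s\sim1/M$, $d=t\gtrsim1/M$ and $t^2-|x|^2\sim t/M$. Hence $|G_M|\lesssim(ds)^{-1/2}$, and each derivative costs at most a factor $M$. This gives the first bound.

For the second, use the triangle inequality if $d(z-z')\ge1/(16M)$. Otherwise use the mean value theorem. If the segment from $z$ to $z'$ meets the support, it lies inside the cone, with $s\sim1/M$ and $t$ of constant order along it.
\end{proof}

\begin{lemma}\label{lem:C}
Let $C(z,z')=\E\,\Psi_N(z)\Psi_{N'}(z')$, possibly with two different functions $\chi$. Let $\bar\alpha>\alpha$ and $0\le\eta\le1$ satisfy $2\bar\alpha+2\eta\le\frac32$. Write $\delta$ for the difference between the values at $z_1,z_2$ in the first variable, and $\delta'$ for that at $z_1',z_2'$ in the second. Uniformly in $N,N'$,
\begin{gather*}
|C(z,z')|\lesssim\mathsf k_{2\bar\alpha}(z-z'),\qquad
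|\delta C(\cdot,z')|\lesssim d(z_1-z_2)^\eta\sum_i\mathsf k_{2\bar\alpha+\eta}(z_i-z'),\\
|\delta\delta'C|\lesssim d(z_1-z_2)^\eta d(z_1'-z_2')^\eta\sum_{i,i'}\mathsf k_{2\bar\alpha+2\eta}(z_i-z'_{i'}).
\end{gather*}
As $N,N'\to\infty$, $C$ converges where $s(z-z')\neq0$, to a limit independent of the cutoffs.
\end{lemma}

\begin{proof}
Let $E_M=(1+Md)^{-1/2}(1+Ms)^{-1}$. If $\phi$ is a symbol of order zero supported in $|n|\sim M$, then for $|t|\le2$
\begin{equation}\label{disp}
\Big|\sum_{n\in\Z^2}\phi(n)e^{it\jb n+in\cdot x}\Big|\lesssim M^2E_M(t,x).
\end{equation}
This is the standard kernel bound for the wave group. Absorb $e^{it(\jb n-|n|)}$ into $\phi$ and apply Poisson summation. Stationary phase in the angle gives $(1+M|x|)^{-1/2}$, and radial integration by parts gives any power of $(1+Ms)^{-1}$. The other periodic copies stay away from the cone and contribute $O(M^{-10})$.

Up to the cutoffs and the factor $(2\pi)^{-2}$,
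\begin{equation}\label{cov}
C(z,z')=\sum_n\jb n^{2\alpha-2}e^{in\cdot(x-x')}\int_0^{t\wedge t'}\sin((t-r)\jb n)\sin((t'-r)\jb n)\,dr .
\end{equation}
Let $C^{(M)}$ be its smooth dyadic piece at frequency $M$. Taking at most one derivative in each of $z,z'$ produces no boundary term. The time integral is then a combination of
\[
(t\wedge t')e^{\pm i(t-t')\jb n},\qquad \jb n^{-1}e^{\pm i|t-t'|\jb n},\qquad \jb n^{-1}e^{\pm i(t+t')\jb n}.
\]
Apply \eqref{disp}. For the last term use $t+t'\ge|t-t'|$ and $M^{-1}\lesssim(1+Ms)^{-1}$. We obtain
\[
|\partial_z^j\partial_{z'}^{j'}C^{(M)}(z,z')|\lesssim M^{2\alpha+|j|+|j'|}E_M(z-z'),\qquad |j|,|j'|\le1.
\]
A shift of size $1/M$ changes $E_M$ by a bounded factor. So a difference over a distance $r$ costs $(Mr)^\eta$, by integration if $r\le1/M$ and by the triangle inequality otherwise. Finally, $M^\gamma E_M\lesssim\mathsf k_\gamma$ for $0\le\gamma\le\frac32$. The sum over $M$ converges because of the spare factor $M^{2(\alpha-\bar\alpha)}$, and dominated convergence gives the last assertion.
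\end{proof}

\section{Local well-posedness}\label{sec:lwp}

The next estimate is deterministic. It bounds trees of any size in terms of $K_N$.

\begin{proposition}\label{prop:layers}
There is a constant $C$ such that, for all $\tau$ and $N$,
\[
\|U_N(\tau)\|_\op\le\big(C(1+K_N)\big)^{|\tau|}\prod_\nu M_\nu^{-\eps/2}.
\]
\end{proposition}

\begin{proof}
For a residue $j$ modulo $A$, call a vertex \emph{marked} if its depth is congruent to one of $j-2,\dots,j+2$. Each vertex is marked for exactly five residues. Averaging $\sum_{\nu\text{ marked}}\log M_\nu$ over $j$, we can choose $j$ with
\begin{equation}\label{cheap}
\prod_{\nu\text{ marked}}M_\nu\le\prod_\nu M_\nu^{5/A}.
\end{equation}
Cut the edge above every non-root vertex of depth congruent to $j$.

For a family $\cF$, let $\cF_0$ consist of those members that contain a cut edge. There are at most $2^{|\tau|}$ possibilities for $\cF_0$. Fix one. Restore the edges inside its members, and cut all edges joining a member to a vertex outside it. A pattern has at most three vertices. Hence all vertices of members of $\cF_0$ are marked, and so is the lower end of every edge that is now cut.

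The tree has fallen into at most $|\tau|$ pieces, each with at most $A$ generations. We regard each piece as a tree, with a slot in place of each child that was cut off. The members of $\cF\setminus\cF_0$ lie in the pieces not belonging to $\cF_0$, and they range independently over all families in those pieces. The signed sum of $U_N^\cF(\tau)$ with given $\cF_0$ is therefore, up to sign, a composition of multilinear maps. Each $\pi\in\cF_0$ contributes $U_N^{\{\pi\}}(\pi)$, and each other piece $\tau'$ contributes $U_N(\tau')$.

By the definition of $K_N$, these have norms at most $K_N\prod_{\nu\in\pi}M_\nu^3$ and $K_N\prod_{\nu\in\tau'}M_\nu^{-\eps}$ respectively. Feeding a piece with root $\nu$ into a slot costs a factor $CM_\nu^2$. The composition thus has norm at most
\[
\big(C(1+K_N)\big)^{|\tau|}\prod_\nu M_\nu^{-\eps}\prod_{\nu\text{ marked}}M_\nu^{6}.
\]
Now use \eqref{cheap} and $30/A\le\eps/2$, and sum over $\cF_0$.
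\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Let $\Omega_N=\{K_N\le K+1\}$, so that $\mathbb P(\Omega_N)\to1$. By \eqref{short} and causality, $U_N(\tau)[w]$ vanishes on $[0,T]\times\T^2$ unless all labels exceed $1/(2T)$. Moreover $\sum_{M>1/(2T)}M^{-\eps/2}\lesssim T^{\eps/2}$.

A tree with $n$ vertices has at most $kn$ slots, and there are at most $C^n$ shapes. Proposition~\ref{prop:layers} therefore gives, on $\Omega_N$,
\[
\sum_{|\tau|=n}|\lambda|^n\|U_N(\tau)[w]\|_{L^\infty([0,T]\times\T^2)}\le\big(C(K+R)^{k+2}T^{\eps/2}\big)^n .
\]
For $\theta=2(k+2)/\eps$ and small $c$, the right side is at most $2^{-n}$. Lemma~\ref{lem:solves} yields (a) of Definition~\ref{def:lwp}.

By Proposition~\ref{prop:stoch}, each $U_N(\tau)$ converges in probability to a limit $U(\tau)$ independent of $\chi$. The limit obeys Proposition~\ref{prop:layers} with $K$ in place of $K_N$. The bounds just obtained dominate the series, which gives (b) with
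\[
v=\sum_\tau\lambda^{|\tau|}U(\tau)[w].
\]
This is a series of continuous polynomials in $(\lambda,w)$. It converges uniformly also for complex parameters of size at most $R$, which gives (c).
\end{proof}

\section{Convergence of stochastic symbols}\label{sec:stoch}

We prove Proposition~\ref{prop:stoch}, using the two counting estimates of Section~\ref{sec:count}. Fix $\vartheta\in(\alpha/\alpha_*,1)$ and set
\[
\bar\alpha=\vartheta\alpha_*,\qquad\eta=\vartheta\eta_*,\qquad\eps=(1-\vartheta)/12 .
\]
Here $\eta_*=0$ in (W) and (S), and $\eta_*=2(k-1)\alpha_*-2$ in (M). In (M) this means $\eta_*=\frac25$ for $k=5$ and $\eta_*=\frac2{k-2}$ for $k\ge6$. Consequently
\begin{equation}\label{numerics}
\eta_*\le\tfrac12,\qquad 2\alpha_*+\eta_*\le1,
\end{equation}
and Lemma~\ref{lem:C} applies.

\subsection{Reduction to pointwise moments}

Let $M$ be the label of the root of $\tau$. Place a plane wave $e^{i\zeta_\iota\cdot z}$, $\zeta_\iota\in\Z^3$, in each slot $\iota$, and write $U_N(\tau)[\zeta]$ for the result. We shall prove that, for even $p$ and $|j|\le3$,
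\begin{equation}\label{point}
\sup_{z\in Q}\big\|M^{-|j|}\partial^jU_N(\tau)[\zeta](z)\big\|_{L^p(\Omega)}\lesssim\prod_\nu M_\nu^{-3\eps}\prod_\iota\jb{\zeta_\iota}^\eta .
\end{equation}
This implies the first bound of the proposition, as follows. Sobolev's inequality on cubes of side $1/M$ gives
\begin{equation}\label{sob}
\|g\|_M^p\lesssim M^3\sum_{|j|\le3}\|M^{-|j|}\partial^jg\|^p_{L^p(Q)},\qquad p>3,
\end{equation}
and we take $p\ge3/\eps$. Next, extend the functions in the slots to $H^2(\T^3)$ and expand them in Fourier series. By Cauchy--Schwarz,
\begin{equation}\label{hs}
\|U_N(\tau)\|_\op^2\lesssim\sum_\zeta\|U_N(\tau)[\zeta]\|_M^2\prod_\iota\jb{\zeta_\iota}^{-4}.
\end{equation}
Minkowski's inequality concludes, because $\eta<\frac12$ makes $\sum_{\zeta\in\Z^3}\jb\zeta^{2\eta-4}$ finite.

\subsection{Feynman graphs}

By Wick's formula, the $p$-th moment in \eqref{point} is a finite sum of integrals indexed by graphs. Each graph consists of $p$ copies of the vertices of $\tau$, whose roots are attached to one extra vertex $o$ located at $z$. The edges of this rooted tree are called \emph{tree lines}. In addition there are \emph{covariance lines}, each joining two distinct vertices other than $o$. At every vertex other than $o$,
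\begin{equation}\label{valence}
\#\{\text{children}\}+\#\{\text{ends of covariance lines}\}\le k .
\end{equation}
The derivatives $\partial^j$ act only on the tree lines at $o$.

\medskip\noindent\textbf{Scheme (S).} Call a pattern with $n$ vertices \emph{dense} in a graph if it contains at least $m_n$ covariance lines. The graphs contributing to a family $\cF$ are those in which all members of $\cF$ are dense.

We claim that distinct dense patterns are disjoint. By \eqref{valence}, each vertex of a dense pattern has at least $L=\min\{m_2,2m_3-2k\}$ covariance lines inside it. At most
\[
\max\{2k-1-2m_2,\ 3k-2-2m_3\}<L
\]
covariance lines leave it. The strict inequality holds because $L\ge2k/3$ if $k\ne4$, and it reads $1<2$ if $k=4$.

Suppose that dense patterns $\pi,\pi'$ meet and $\pi'\not\subset\pi$. Then $\pi'\setminus\pi$ or $\pi'\cap\pi$ is a single vertex. In either case the lines of that vertex inside $\pi'$ all leave $\pi$, and there are at least $L$ of them. This contradiction proves the claim.

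The alternating sum over $\cF$ therefore cancels every graph that contains a dense pattern, and leaves the others unchanged.

\medskip\noindent\textbf{Scheme (M).} A \emph{sunset} is a tree line, from $\mu$ down to $\nu$, with $k-1$ parallel covariance lines. Its two ends form a pattern. Distinct sunsets are disjoint, since $2(k-1)>k$. Apart from the sunset, exactly one factor $g(z_\nu)$ is attached to $\nu$. It is a tree line to a child, a covariance line, or a plane wave.

The graphs contributing to $\cF$ are those in which all members of $\cF$ are sunsets, with the factor $g$ of each member evaluated at $z_\mu$. So the alternating sum replaces $g(z_\nu)$ by $g(z_\nu)-g(z_\mu)$ for every sunset. A covariance line joining two sunsets receives a double difference.

We estimate these differences by Lemmas~\ref{lem:G} and~\ref{lem:C}. For a plane wave we use the bound $C\jb\zeta^\eta d(z_\mu-z_\nu)^\eta$. In each case the sunset gains a factor $d(z_\mu-z_\nu)^\eta$. We merge this factor and the $k$ parallel lines into a single \emph{sunset line}. If $g$ is a line, it is now attached to either $\mu$ or $\nu$, and we call it \emph{differentiated} at that end. The tree lines and sunset lines still form a rooted tree.

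\medskip
In all schemes, the moment is now bounded by the $p$-th power of the right side of \eqref{point}, times finitely many integrals $\int\prod_e\kappa_{a_e,b_e}$. These integrals run over configurations in which each child lies in the backward cone of its parent. The parameters are those of Table~\ref{lines}, increased by $(3\eps,9\eps)$ on every tree line and sunset line.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}\hline
Line & $a_e$ & $b_e$\\\hline
tree line & $1$ & $\frac32$\\\hline
differentiated tree line & $1+\eta$ & $\frac32+3\eta$\\\hline
covariance line, differentiated at $i\in\{0,1,2\}$ ends & $2\bar\alpha+i\eta$ & $3(2\bar\alpha+i\eta-\frac12)_+$\\\hline
sunset line & $1+2(k-1)\bar\alpha-\eta$ & $\frac32+3(k-1)(2\bar\alpha-\frac12)_+$\\\hline
\end{tabular}
\caption{Parameters of the lines, as functions of $\vartheta$.}\label{lines}
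\end{table}

Every entry of the table is convex in $\vartheta$, hence so is the cost of a set $S$ of vertices, defined in Section~\ref{sec:count}. At $\vartheta=1$ this cost is at most $3(|S|-1)$, by Lemma~\ref{lem:cost}. At $\vartheta=0$ it is at most $\frac32(|S|-1)$, since only the lines of a forest contribute. Including the increments, the cost is at most
\[
\big(3\vartheta+\tfrac32(1-\vartheta)+9\eps\big)(|S|-1)=\big(3-\tfrac34(1-\vartheta)\big)(|S|-1).
\]
By Lemma~\ref{lem:kruskal} all the integrals are finite, uniformly in $z$. This proves \eqref{point}.

\subsection{The crude bound and convergence}

For a single $U_N^\cF(\tau)$ we use no cancellation. Bound each $M_\nu^{-|j|}\partial^jG_{M_\nu}$ by $CM_\nu$, so that tree lines have parameters $(0,0)$. Every vertex has at most $k$ ends of covariance lines. By \eqref{kh} below and convexity, a set with $|S|\ge2$ costs at most $\frac32\vartheta|S|\le3\vartheta(|S|-1)$. So the product of the covariance bounds is integrable, by Lemma~\ref{lem:kruskal}.

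This gives \eqref{point} for $U^\cF_N(\tau)$ with right side $\prod_\nu M_\nu$. The second bound of the proposition follows from \eqref{sob} and \eqref{hs}.

The same majorant applies to the mixed second moments of $\partial^jU_N^\cF(\tau)[\zeta](z)$ and $\partial^jU_{N'}^\cF(\tau)[\zeta](z)$. By Lemma~\ref{lem:C} and dominated convergence, these moments have a common limit as $N,N'\to\infty$, whatever the cutoffs. Hence the random variables converge in $L^2(\Omega)$, and by the uniform bounds in every $L^p(\Omega)$. Apply \eqref{sob} and \eqref{hs} to differences and use dominated convergence once more. This completes the proof of Proposition~\ref{prop:stoch}.\qed

\section{Divergence beyond the thresholds}

We prove Theorem~\ref{thmC}. The point is that the singular part of the covariance is positive.

\begin{lemma}\label{lem:pos}
Let $0<\alpha<\frac12$, and let $\chi$ be as in Theorem~\ref{thmC}. Then
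\[
C_N(z,z')=(t\wedge t')\,\Gamma_N(z-z')+O(1)
\]
uniformly in $N$, where $\Gamma_N\ge0$ and $\Gamma_N\to\Gamma$ almost everywhere. Inside the light cone, $\Gamma\gtrsim\mathsf k_{2\alpha}$.
\end{lemma}

\begin{proof}
Since $\jb n^{2\alpha-3}$ is summable, the time integral in \eqref{cov} can be replaced by $\frac12(t\wedge t')\cos((t-t')|n|)$, and $\jb n^{2\alpha-2}$ by $|n|^{2\alpha-2}$ for $n\ne0$. The error is bounded. By Poisson summation, as in \eqref{disp}, the sum can then be replaced by an integral. Hence we may take for $\Gamma_N$, with $x\in[-\pi,\pi]^2$, the spatial convolution of a nonnegative approximate identity with
\[
\Gamma(t,x)=\frac1{8\pi^2}\int_{S^1}\int_0^\infty r^{2\alpha-1}\cos\big(r(t+x\cdot\omega)\big)\,dr\,d\omega
=c_\alpha\int_{S^1}|t+x\cdot\omega|^{-2\alpha}d\omega .
\]
Here $c_\alpha>0$ because $\cos\pi\alpha>0$. For $|x|<t$ the last integral is $\gtrsim t^{-2\alpha}$. Also $t+x\cdot\omega\lesssim s$ on an arc of length $(s/t)^{1/2}$, so it is $\gtrsim s^{-2\alpha}(s/t)^{1/2}$.
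\end{proof}

In particular $C_N^m\ge\frac12(t\wedge t')^m\Gamma_N^m-C$, so Fatou's lemma applies to integrals of $C_N^m$ against nonnegative weights. We also use that a sequence in a fixed finite sum of Wiener chaoses is tight only if it is bounded in $L^2(\Omega)$. This follows from hypercontractivity and the Paley--Zygmund inequality. Note that $G>0$ inside the cone for $t\le1$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i) Take a nonzero test function $\phi\ge0$ and let $\tilde\phi=\cJ^*\phi\ge0$. Then
\[
\E\jb{\cJ H_k(\Psi_N),\phi}^2=k!\iint\tilde\phi(z)\tilde\phi(z')\,C_N(z,z')^k\,dz\,dz'.
\]
By the Schur product theorem this is nondecreasing in $\alpha$, so we may assume $\alpha=\alpha_S<\frac12$. Then $2k\alpha=3$ or $k(2\alpha-\frac12)=1$. In either case $\Gamma^k$ is not integrable on any neighbourhood of the origin, and the variance tends to infinity. Terms in lower chaoses are orthogonal to this one and can only increase the second moment.

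(ii) and (iii). Write $\cR_N(u)=\lambda^2P_N(t,u)$ in all cases. For constant data, $w=w(t)$ is a combination of $\cos t$ and $\sin t$, and
\begin{multline*}
(\partial_t^2+1)\E u_N^{(2)}=k\sum_{m=0}^{k-1}m!\tbinom{k-1}m\tbinom km\,w(t)^{k-1-m}\int_QG(z-z')C_N(z,z')^mw(t')^{k-m}dz'\\
-\E P_N\big(t,\Psi_N+w(t)\big).
\end{multline*}
Suppose that $u_N^{(2)}$ is bounded for all constant data. Then the right side is bounded as a sequence of distributions on $(0,T)$. Replacing $w$ by its multiples and interpolating, we see that each part homogeneous in $w$ is bounded too. The $m$-th term has degree $2k-1-2m$.

If $k\ge5$, $P_N=0$ and $\alpha\ge\frac1{k-1}$, take $w=\cos t$ and the linear part. It tends to $+\infty$ against nonzero nonnegative test functions, because $G\Gamma^{k-1}$ is not integrable at the origin.

If $k\ge7$, $P_N$ is linear and $\alpha\ge\frac1{k-2}$, take $w=\cos t$ and the cubic part. It does not involve $P_N$, and it diverges because $G\Gamma^{k-2}$ is not integrable at the origin. For $k=5,6$ the range in (ii) is empty.

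Finally let $k=3,4$ and $\alpha\ge\frac k{4(k-1)}$. The linear part has the form
\[
L_N[w](t)=k\,k!\int_QG\,C_N^{k-1}w(t')\,dz'-\tilde c_N(t)w(t),
\]
with $\tilde c_N$ independent of $w$. The counterterm drops out of
\[
\sin t\;L_N[\cos](t)-\cos t\;L_N[\sin](t)=k\,k!\int_QG\,C_N^{k-1}\sin(t-t')\,dz'.
\]
Near the cone, $G\Gamma^{k-1}\gtrsim s^{-1/2-(k-1)(2\alpha-1/2)}$, and the exponent is at most $-1$. So this expression diverges as well. Each case contradicts boundedness.
\end{proof}

\section{Counting estimates}\label{sec:count}

\subsection{Power counting on light cones}

Consider a finite multigraph without loops, with a distinguished spanning tree rooted at $o$. Each line $e$ has parameters $a_e,b_e\ge0$. A configuration $(z_\nu)$ of points in $Q$ is \emph{causal} if each child lies in the backward cone of its parent.

Let $S$ be a set of vertices. A partition $\cP$ of $S$ is \emph{causal} if, whenever a vertex and one of its descendants lie in the same class, so does every vertex of $S$ on the tree path between them. A line with both ends in $S$ is \emph{inner} if its ends lie in the same class, and \emph{outer} otherwise. Define
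\[
\cost(S,\cP)=\sum_{e\text{ inner}}a_e+\sum_{e\text{ outer}}b_e .
\]

\begin{lemma}[Power counting]\label{lem:kruskal}
Suppose that, for some $\delta\in(0,3)$, we have $\cost(S,\cP)\le(3-\delta)(|S|-1)$ for every nonempty $S$ and every causal partition $\cP$ of $S$. Then
\[
\sup_{z_o}\int_{\text{causal}}\ \prod_{e=\{\mu,\nu\}}\kappa_{a_e,b_e}(z_\mu-z_\nu)\prod_{\nu\ne o}dz_\nu<\infty .
\]
\end{lemma}

\begin{proof}
Put $\ell=(d^2s)^{1/3}\le d<5$, so that $\kappa_{a,b}=d^{-a}(d/\ell)^b$. Fix a causal configuration with all $\ell_e>0$, where $d_e,\ell_e$ denote the values on the line $e$. Then
\[
\log\prod_e\kappa_{a_e,b_e}=\int_0^5B(r)\frac{dr}r+O(1),\qquad B(r)=\sum_{e:\,d_e<r}a_e+\sum_{e:\,\ell_e<r\le d_e}b_e .
\]
Call $r$ \emph{good} if no distance $d(z_\mu-z_\nu)$ between two vertices lies in $[r,2r)$. The other values of $r$ have bounded measure for $dr/r$, and $B$ is bounded. So they contribute $O(1)$.

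For good $r$, the relation $d(z_\mu-z_\nu)<r$ is an equivalence relation. It induces a causal partition on every $S$, because $d$ equals the time difference between an ancestor and a descendant. Apply the hypothesis to each connected component $S$ of the graph formed by the lines with $\ell_e<r$. This gives
\[
B(r)\le(3-\delta)\sum_S(|S|-1).
\]
Let $\mathcal T$ be a minimal spanning tree for the weights $\ell_e$. By Kruskal's algorithm, $\sum_S(|S|-1)$ is the number of lines $e\in\mathcal T$ with $\ell_e<r$. Integrating in $r$, we obtain the pointwise bound
\[
\prod_e\kappa_{a_e,b_e}\lesssim\prod_{e\in\mathcal T}\ell_e^{-3+\delta}.
\]
The function $\ell^{-3+\delta}=(d^2s)^{-1+\delta/3}$ is integrable on $[-1,1]\times\T^2$. So each of the finitely many spanning trees can be integrated one leaf at a time.
\end{proof}

\subsection{The cost of a subgraph}

We now evaluate Table~\ref{lines} at $\vartheta=1$. Put $h=\max\{\alpha_*,3\alpha_*-\frac34\}$. From Table~\ref{tab},
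\begin{equation}\label{kh}
\text{an undifferentiated covariance line costs at most }2h,\qquad kh\le\tfrac32 .
\end{equation}
In (M), \eqref{numerics} and $(k-1)(2\alpha_*-\frac12)_+\le\frac12$ give three more facts. A sunset line costs at most $3$. Differentiating a tree line adds $\eta_*\le\frac12$ to its inner cost and $3\eta_*\le\frac32$ to its outer cost. A covariance line differentiated at $i\ge1$ ends costs at most $\frac32i$.

\begin{lemma}\label{lem:cost}
Consider any graph that remains after the renormalization in Section~\ref{sec:stoch}, with the parameters of Table~\ref{lines} at $\vartheta=1$. Then $\cost(S,\cP)\le3(|S|-1)$ for every nonempty $S$ and every causal partition $\cP$.
\end{lemma}

\begin{proof}
If both ends of a sunset line lie in $S$, contract the line into its upper end. All other lines keep their costs and their status as inner or outer. This lowers $|S|$ by one and the cost by at most $3$. It therefore suffices to prove the bound after these contractions.

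Call the vertices of $S$ that come from sunsets \emph{special}, and the others \emph{ordinary}. Besides the line to its parent, a special vertex has at most one line, and that line is differentiated there. We distribute the cost among the vertices as follows.
\begin{itemize}
\item The undifferentiated cost of a tree line, $1$ or $\frac32$, is the \emph{output charge} of its lower end. Any excess is an \emph{input charge} of its special upper end.
\item A covariance line between ordinary vertices gives an input charge $h$ to each end.
\item A covariance line with a special end is charged only to its special ends, as an input charge $\frac32$ to each.
\end{itemize}
By \eqref{valence} and \eqref{kh}, every vertex has total input charge at most $\frac32$, and hence total charge at most $3$. The tree lines inside $S$ form a forest. The top vertex of each component has no output charge.

\medskip\noindent\textbf{Case 1: $o\in S$, or the forest has at least two components.}
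The vertex $o$ has no charge at all, while two top vertices together have charge at most $3$. In either situation the bound follows.

\medskip
From now on $S$ is a subtree not containing $o$, with $n\ge2$ vertices. If its top is special, the top has a single line, of cost at most $3$. We remove it and argue by induction. So we may assume that the top is ordinary.

\medskip\noindent\textbf{Case 2: $k\ge5$.}
Here $\alpha_*\le\frac3{10}$. Thus $h=\alpha_*$, and an outer covariance line between ordinary vertices costs $(6\alpha_*-\frac32)_+\le\alpha_*$.

Let $S_1$ be the class of the top vertex. Since $\cP$ is causal, $S_1$ is a subtree and its tree lines are inner. For a covariance line between an ordinary vertex of $S_1$ and an ordinary vertex outside $S_1$, the charge at the outside end already covers the cost. We drop the charge at the other end.

Suppose that $S_1$ has $n_1$ ordinary vertices, with $m$ covariance lines among them. Their total charge is now $(n_1-1)+2\alpha_*m$, and every other vertex has charge at most $3$. It is therefore enough to show that
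\begin{equation}\label{goal}
\alpha_*m\le n_1-1 .
\end{equation}
Special vertices have at most one child. Hence the ordinary vertices of $S_1$ have at least $n_1-1$ children in total, and \eqref{valence} gives $2m\le(k-1)n_1+1$.
\begin{itemize}
\item If $n_1=1$, then $m=0$.
\item If $n_1\ge4$, then $\alpha_*m\le\frac12k\alpha_*n_1\le\frac34n_1\le n_1-1$.
\item Let $n_1=3$. In (W) and (M), \eqref{goal} follows from $(3k-2)\alpha_*\le4$. In (S) there is no dense pattern, so $m<4k/3$ and $\alpha_*m\le2$.
\item Let $n_1=2$. In (W), $m\le k-1=1/\alpha_*$. In (S), $m<2k/3=1/\alpha_*$. In (M), \eqref{goal} holds if $m\le k-2$.
\end{itemize}
There remains scheme (M) with $n_1=2$ and $m=k-1$. The two ordinary vertices are then not adjacent, since otherwise they would form a sunset. So a special vertex of $S_1$ lies between them. Both of its lines are inner, and its charge is $1+\eta_*\le\frac32$. Its unused allowance of at least $\frac32$ covers the excess $2(k-1)\alpha_*-2=\eta_*$.

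\medskip\noindent\textbf{Case 3: $k=3$ or $k=4$.}
There are no special vertices. Let $m$ be the number of covariance lines in $S$, so that $2m\le(k-1)n+1$. The cost is at most
\begin{equation}\label{crude}
\tfrac32(n-1)+2hm .
\end{equation}

For $k=3$ we have $m\le n$. In (W), $2h=\frac34$, and \eqref{crude} is at most $3(n-1)$. In (S), $2h=1$, and the same is true unless $(n,m)=(2,2)$. That pattern is dense and has been cancelled.

For $k=4$ we have $2h\le\frac34$ in both schemes. Also $m\le2(n-1)$, unless $(n,m)$ is $(2,3)$ or $(3,5)$. Only these two cases need attention, and in (S) both are dense.

In (W), a covariance line costs $\frac23$ if inner and $\frac12$ if outer. The bound \eqref{crude} exceeds $3(n-1)$ by $\frac12$ in the first case and by $\frac13$ in the second. An inner tree line saves $\frac12$, which suffices. If no tree line is inner, then by causality the top vertex is alone in its class. Equality holds in \eqref{valence} within $S$, so the top has three covariance lines in the first case and at least two in the second. These lines are outer, and each saves $\frac16$. This completes the proof.
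\end{proof}

\end{document}
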